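\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{\textbf{A short proof of wave breaking\\ in the Ostrovsky--Hunter equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Pelinovsky, and Sakovich gave sufficient conditions for wave breaking in the Ostrovsky--Hunter equation $(u_t+uu_x)_x=\gamma u$. We prove their theorem by a short argument based on the linear equation for the Jacobian of the characteristic flow. The argument shows more: an $H^2$ solution breaks if and only if $u_0''>\gamma/3$ on a set of positive measure. The same linear equation gives their bound on the breaking time, the blow-up rate, and the corresponding results on the real line.
\end{abstract}

\section{Introduction}

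The Ostrovsky--Hunter equation
\begin{equation}\label{OH}
(u_t+uu_x)_x=\gamma u,\qquad u(0,x)=u_0(x),
\end{equation}
with $\gamma>0$, describes long waves in a rotating fluid when high-frequency dispersion is neglected \cite{Hu,Os}. It is also called the reduced Ostrovsky equation. We say that a solution \emph{breaks} at a finite time $T$ if
\begin{equation}\label{breaking}
\sup_{0\le t<T}\|u(t)\|_{L^\infty}<\infty
\quad\mbox{and}\quad
\lim_{t\uparrow T}\,\inf_x u_x(t,x)=-\infty .
\end{equation}
By Sobolev's embedding, $\|u(t)\|_{H^s}\to\infty$ as $t\uparrow T$ then follows for $s\ge2$.

Let $\mathbb S=\mathbb R/\mathbb Z$, and let $u_0\in H^s(\mathbb S)$, $s\ge2$, have zero mean. If $\partial_x^{-1}$ denotes the primitive of zero mean, then (\ref{OH}) reads $u_t+uu_x=\gamma\partial_x^{-1}u$. This is the inviscid Burgers equation perturbed by a bounded linear operator. The standard local theory \cite{Ka,KP} provides a unique maximal solution of zero mean,
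$$
u\in C([0,T);H^s(\mathbb S))\cap C^1([0,T);H^{s-1}(\mathbb S)).
$$
The time $T$ does not depend on $s$, and if $T<\infty$, then the $H^2$ norm of $u$ is unbounded on $[0,T)$. Nothing else about the equation will be assumed in the periodic case.

The first sufficient condition for breaking is due to Hunter \cite{Hu}. Our subject is the following later result \cite[Theorem 2]{LPS}.

\begin{theorem}[Liu, Pelinovsky, and Sakovich]\label{thm-LPS}
Let $u_0\in H^s(\mathbb S)$, $s\ge2$, have zero mean. Suppose that either
\begin{equation}\label{cond1}
\int_{\mathbb S}(u_0')^3\,dx<-\Big(\frac{3\gamma}{2}\|u_0\|_{L^2}\Big)^{3/2}
\end{equation}
or
\begin{equation}\label{cond2}
\int_{\mathbb S}(u_0')^3\,dx<0\quad\mbox{and}\quad\|u_0\|_{L^2}>\frac{3\gamma}{4}.
\end{equation}
Then $T<\infty$ and the solution breaks at time $T$.
\end{theorem}

The proof in \cite{LPS} follows the evolution of $\int u_x^3\,dx$. It uses conservation of the $L^2$ norm and a separate nonlinear comparison argument for each condition. It also needs a blow-up alternative, obtained from energy estimates for smoother approximating solutions.

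We work instead with the Jacobian $J$ of the characteristic flow. The main observation is that $P=\int_0^tJ^{-2}dr$ satisfies
\begin{equation}\label{key-intro}
\partial_\xi(1/P)\ge u_0''(\xi)-\gamma/3 ,
\end{equation}
where $\xi$ labels the characteristics. If the right side is positive on a set of positive measure, then $P$ stays bounded on some arc. But $P$ grows at least linearly on average, because an arc cannot become longer than the circle. Hence $T<\infty$. One integration by parts shows that (\ref{cond1}) and (\ref{cond2}) both lead to this situation. The proof needs neither the $L^2$ conservation law nor an approximation argument, and the two conditions are distinguished only in its last lines.

The threshold $\gamma/3$ was found by Grimshaw, Helfrich, and Johnson \cite{GHJ}, who argued from asymptotics and numerics that it separates global solutions from breaking ones. Grimshaw and Pelinovsky \cite{GP} proved global existence in $H^3(\mathbb R)$ when $u_0''<\gamma/3$. They obtained breaking only under extra hypotheses, including sign conditions on $u_x$ for all times. The identities of Lemma \ref{lem-J} below appear in \cite{GP} for smoother solutions, where they build on \cite{GHJ,KLM}. The step added here is (\ref{key-intro}), which requires no sign of $u_0''-\gamma/3$; I have not found it, or a complete proof of the breaking criterion, in the literature. Related criteria were proved by McKean \cite{McK} for the Camassa--Holm equation and by Luo, Ye, and Yin \cite{LYY} for the Degasperis--Procesi equation. Their arguments are not used.

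Section 2 contains the whole proof of Theorem \ref{thm-LPS}. The remaining sections recover the other breaking theorems of \cite{LPS}. Section 3 treats the time and the rate of breaking, and Section 4 treats the real line.

\section{Wave breaking on a circle}

We regard functions on $\mathbb S$ as $1$-periodic functions on $\mathbb R$. Since $u$ is $C^1$ in $(t,x)$, the characteristics
$$
X_t=u(t,X),\qquad X(0,\xi)=\xi,
$$
define increasing $C^1$ diffeomorphisms $X(t,\cdot)$ with $X(t,\xi+1)=X(t,\xi)+1$. Put
$$
U=u(t,X),\qquad J=X_\xi=\exp\int_0^tu_x(r,X(r,\xi))\,dr,\qquad k=u_0''-\frac\gamma3 .
$$

\begin{lemma}\label{lem-J}
For every $\xi$ and all $t\in[0,T)$,
\begin{equation}\label{linear}
J_{tt}=\gamma UJ,\qquad J(0,\xi)=1,\qquad J_t(0,\xi)=u_0'(\xi).
\end{equation}
For almost every $\xi$ and all $t\in[0,T)$,
\begin{equation}\label{curvature}
\Big(\frac{J_\xi}{J}\Big)_t=J\,u_{xx}(t,X)=\frac{k}{J^2}+\frac\gamma3J .
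\end{equation}
\end{lemma}

\begin{proof}
The equation gives $U=u_0+\gamma\int_0^t(\partial_x^{-1}u)(r,X)\,dr$. Differentiating in $\xi$, we get $J_t=U_\xi=u_0'+\gamma\int_0^tUJ\,dr$, which is (\ref{linear}).

Thus $J=y_1+u_0'(\xi)y_2$, where $y_1,y_2$ are the fundamental solutions of $y_{tt}=\gamma Uy$. These are $C^1$ in $\xi$, together with their time derivatives, because $U$ is $C^1$. So $J$ is absolutely continuous in $\xi$, uniformly on compact time intervals, and wherever $u_0''(\xi)$ exists we may differentiate (\ref{linear}) and time integrals of $J$ and $J^{-2}$ in $\xi$. Since $U_\xi=J_t$,
$$
(JJ_{t\xi}-J_tJ_\xi)_t=\gamma J^2J_t,\qquad\mbox{so that}\qquad JJ_{t\xi}-J_tJ_\xi=k+\frac\gamma3J^3 .
$$
After division by $J^2$, the left side equals both $(J_\xi/J)_t$ and $(J_t/J)_\xi$. Finally, $J_t/J=u_x(t,X)$.
\end{proof}

\begin{lemma}\label{lem-break}
If $T<\infty$, then the solution breaks at time $T$.
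\end{lemma}

\begin{proof}
Since $|U_t|\le\gamma\|\partial_x^{-1}u\|_{L^\infty}\le\gamma\|u\|_{L^\infty}$, Gronwall's inequality bounds $u$ on $[0,T)$, say $\gamma|u|\le h^2$ with $h>0$. If $u_x$ were bounded below, then $J$ would be bounded away from zero. By (\ref{curvature}), $\|u_{xx}-\gamma/3\|_{L^2}^2=\int_0^1k^2J^{-5}d\xi$ would be bounded, contrary to $T<\infty$.

Hence $W=J_t/J=u_x(t,X)$ tends to $-\infty$ along a sequence $(t_n,\xi_n)$ with $t_n\to T$. By (\ref{linear}), $W_t=\gamma U-W^2\ge-h^2-W^2$, so $\arctan(W/h)+ht$ is nondecreasing in $t$. Comparing times $t$ and $t_n$, we find
\begin{equation}\label{upper}
\inf_xu_x(t,x)\le-h\cot\big(h(T-t)\big)\qquad\mbox{when } h(T-t)<\pi .
\end{equation}
The right side tends to $-\infty$ as $t\uparrow T$.
\end{proof}

We can now decide exactly which solutions break.

\begin{theorem}\label{thm-sharp}
Let $u_0\in H^s(\mathbb S)$, $s\ge2$, have zero mean. If $u_0''>\gamma/3$ on a set of positive measure, then the solution breaks in finite time. Otherwise $T=\infty$.
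\end{theorem}

\begin{proof}
Let $P(t,\xi)=\int_0^tJ^{-2}dr$. Integrating (\ref{curvature}) in time gives $J_\xi/J\ge kP$. Therefore, for $0<t<T$ and almost every $\xi$,
$$
P_\xi=-2\int_0^tP_r\,\frac{J_\xi}{J}\,dr\le-2k\int_0^tP_rP\,dr=-kP^2,
\qquad\mbox{that is,}\qquad (1/P)_\xi\ge k .
$$
Suppose that $k>0$ on a set of positive measure. Then $\int_a^bk>0$ for some $a<b$. By continuity, there are $\delta>0$ and $\ell\in(0,1]$ such that $\int_a^\xi k\ge\delta$ for all $\xi\in I=[b,b+\ell]$. Integrating $(1/P)_\xi\ge k$ from $a$ to $\xi$, we obtain
\begin{equation}\label{Pbound}
P(t,\xi)\le1/\delta,\qquad \xi\in I,\quad 0<t<T.
\end{equation}
On the other hand, $\int_IJ\,d\xi\le1$, so $\int_IJ^{-2}d\xi\ge\ell^3$ by Jensen's inequality. Thus $\ell^3t\le\int_IP\,d\xi\le\ell/\delta$ for all $t<T$. Hence $T\le1/(\delta\ell^2)$, and Lemma \ref{lem-break} applies.

If $k\le0$ almost everywhere, then $u_{xx}\le\gamma/3$ by (\ref{curvature}). Since $u_x$ vanishes somewhere in every period, $u_x\ge-\gamma/3$. Lemma \ref{lem-break} gives $T=\infty$.
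\end{proof}

To deduce Theorem \ref{thm-LPS}, we use an interpolation inequality with a one-sided bound on the second derivative. Inequalities of this type are known, see \cite{Pa}; the case we need has a direct proof.

\begin{lemma}\label{lem-interp}
If $f\in H^2(\mathbb S)$ and $f''\le\gamma/3$ almost everywhere, then $\|f'\|_{L^4}^2\le\gamma\|f\|_{L^2}$.
\end{lemma}

\begin{proof}
Put $p=f'$, $z=p^2-\gamma f$, and $z_+=\max(z,0)$. Then
$$
(pz_+^2)'=f''(z_+^2+4p^2z_+)-2\gamma p^2z_+
\le-\frac\gamma3z_+(p^2+\gamma f)\le\frac\gamma3(\gamma^2f^2-p^4).
$$
The last step is an equality where $z\ge0$, and holds where $z<0$ because there $\gamma f>p^2$. Now integrate over $\mathbb S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-LPS}]
By Theorem \ref{thm-sharp} and Lemma \ref{lem-interp}, the solution breaks whenever
\begin{equation}\label{L4}
\|u_0'\|_{L^4}^2>\gamma\|u_0\|_{L^2}.
\end{equation}
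Condition (\ref{cond1}) implies (\ref{L4}) because $\|u_0'\|_{L^4}\ge\|u_0'\|_{L^3}$. Condition (\ref{cond2}) implies it because $\|u_0'\|_{L^4}\ge\|u_0'\|_{L^2}\ge2\pi\|u_0\|_{L^2}$ by Wirtinger's inequality.
\end{proof}

\begin{remark}
The proof shows that (\ref{cond2}) can be replaced by the single condition $\|u_0\|_{L^2}>\gamma/(4\pi^2)$. The constant in (\ref{L4}) cannot be lowered. Indeed, the periodic parabolic wave $\frac\gamma6(x^2-\frac1{12})$, $|x|\le\frac12$, makes the two sides equal, and its mollifications generate global solutions by Theorem \ref{thm-sharp}.
\end{remark}

\begin{remark}
For $\gamma=1$ and $u_0=a\cos2\pi x$, breaking occurs exactly when $|a|>1/(12\pi^2)\approx0.0084$. This agrees with the simulations of \cite{LPS}, which break for $a=0.05$ but not for $a=0.005$.
\end{remark}

\section{Time and rate of wave breaking}

Theorems 3 and 4 of \cite{LPS} follow from (\ref{linear}) by the classical Sturm comparison.

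\begin{lemma}\label{lem-sturm}
Let $0\le t<\tau\le T$, $\tau<\infty$, and $h>0$. If $\gamma u\le h^2$ at all times in $[t,\tau)$, then
$$
u_x(t,x)\ge-h\coth\big(h(\tau-t)\big)\qquad\mbox{for all } x .
$$
The inequality is strict if $\gamma u<h^2$ at those times.
\end{lemma}

\begin{proof}
Fix $\xi$ and $\sigma\in(t,\tau)$. Multiply (\ref{linear}) by $\sinh h(\sigma-r)$ and integrate over $r\in[t,\sigma]$:
$$
J_t(t)\sinh h(\sigma-t)+hJ(t)\cosh h(\sigma-t)
=hJ(\sigma)+\int_t^\sigma(h^2-\gamma U)J\sinh h(\sigma-r)\,dr .
$$
We have $J(\sigma)>0$. The integral is nonnegative and nondecreasing in $\sigma$, and it is positive in the strict case. Let $\sigma\uparrow\tau$ and recall that $J_t/J=u_x(t,X)$.
\end{proof}

As in \cite{LPS}, the identity $(u^2)_t=\big(\gamma(\partial_x^{-1}u)^2-\frac23u^3\big)_x$ shows that $\|u\|_{L^2}$ is conserved. Hence $|U_t|\le\gamma\|u\|_{L^1}\le\gamma\|u_0\|_{L^2}$, and
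\begin{equation}\label{B}
\|u(t)\|_{L^\infty}\le B(t):=\|u_0\|_{L^\infty}+\gamma t\|u_0\|_{L^2}.
\end{equation}

\begin{theorem}\label{thm-rate}
Let $u_0\in H^s(\mathbb S)$, $s\ge2$, be nonzero and have zero mean.
\begin{itemize}
\item[(i)] Let $\tau>0$ and $h=\sqrt{\gamma B(\tau)}$. If $u_0'(x_0)\le-h\coth(h\tau)$ at some point $x_0$, then $T<\tau$.
\item[(ii)] If $T<\infty$, then
$$
\lim_{t\uparrow T}\,(T-t)\inf_xu_x(t,x)=-1,\qquad\lim_{t\uparrow T}\,(T-t)\sup_xu_x(t,x)=0 .
$$
\end{itemize}
\end{theorem}

\begin{proof}
(i) If $T\ge\tau$, then $\gamma u<h^2$ on $[0,\tau)$, since $B$ is strictly increasing. Lemma \ref{lem-sturm} with $t=0$ contradicts the hypothesis.

(ii) Take $h^2=\gamma B(T)$. For $t$ near $T$, Lemma \ref{lem-sturm} and (\ref{upper}) place $\inf_xu_x$ between $-h\coth h(T-t)$ and $-h\cot h(T-t)$. This gives the first limit. The inequality $W_t\le h^2$ gives $0\le\sup_xu_x\le\sup u_0'+h^2T$, and hence the second.
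\end{proof}

\begin{remark}
If $2h\tau=\log(1+2/\varepsilon)$, then $\coth(h\tau)=1+\varepsilon$, so (i) is Theorem 3 of \cite{LPS}. Part (ii) is their Theorem 4, with $H^2$ data in place of $H^3$ data.
\end{remark}

\section{Wave breaking on the real line}

Let $u_0\in H^s(\mathbb R)\cap\dot H^{-1}(\mathbb R)$, $s\ge2$, be nonzero. In this section only, we quote the local theory on the line; see \cite{SSK} and \cite[Lemma 5]{LPS}. There is a unique maximal solution in $C([0,T);H^s\cap\dot H^{-1})\cap C^1([0,T);H^{s-1})$, and it conserves
$$
Q=\int_{\mathbb R}u^2\,dx,\qquad E=\int_{\mathbb R}\Big(\gamma(\partial_x^{-1}u)^2+\frac13u^3\Big)dx .
$$
By the usual commutator estimate \cite{KP}, $T<\infty$ is possible only if $u_x$ is unbounded.

We recall the substitute for (\ref{B}) from \cite[Lemma 6]{LPS}. Put
$$
y=\sup_{r\le t}\|u(r)\|_{L^\infty}-\|u_0\|_{L^\infty},\qquad
C=\Big[\frac\gamma2\Big(E+\gamma Q+\frac13Q\|u_0\|_{L^\infty}\Big)\Big]^{1/2}.
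$$
From $2\|\partial_x^{-1}u\|_{L^\infty}^2\le\|\partial_x^{-1}u\|_{L^2}^2+Q$ and the conservation of $E$, we get $|U_t|^2\le C^2+\gamma Qy/6$ up to time $t$. Thus $y^2\le t^2(C^2+\gamma Qy/6)$, and
\begin{equation}\label{Bline}
\|u(t)\|_{L^\infty}\le B(t):=\|u_0\|_{L^\infty}+Ct+\frac{\gamma Q}{6}t^2 .
\end{equation}

\begin{theorem}\label{thm-line}
For these data, the conclusions of Theorem \ref{thm-sharp} hold on $\mathbb R$. So do those of Theorem \ref{thm-rate}, with $B$ given by (\ref{Bline}).
\end{theorem}

\begin{proof}
Lemmas \ref{lem-J}, \ref{lem-interp}, and \ref{lem-sturm} hold on $\mathbb R$ with the same proofs. If $T<\infty$, then $u$ is bounded by (\ref{Bline}), and $W_t\le\gamma B(T)$ bounds $u_x$ from above. Hence $u_x$ is unbounded below, and the second paragraph of the proof of Lemma \ref{lem-break} gives (\ref{upper}) and (\ref{breaking}). The proof of Theorem \ref{thm-rate} now applies unchanged.

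Suppose that $k\le0$ almost everywhere, so that $u_{xx}\le\gamma/3$. If $u_x(t,x_0)=-\mu<0$, then $-u_x(t,x)\ge\mu-\gamma(x-x_0)/3$ for $x\ge x_0$. By Lemma \ref{lem-interp},
$$
\frac{3\mu^5}{5\gamma}\le\|u_x\|_{L^4}^4\le\gamma^2Q .
$$
Thus $u_x$ is bounded below, and $T=\infty$.

Suppose that $k>0$ on a set of positive measure. The bound (\ref{Pbound}) holds as before, but the length of $X(t,I)$ is no longer bounded a priori. Following \cite{GP}, consider $R=\int_0^tJ\,dr$. By (\ref{curvature}), $J_\xi/J=kP+\gamma R/3$. Multiplying by $J=R_t$ and integrating in time, we find
$$
R_\xi\ge\frac\gamma6R^2-\frac{|k|}{\delta}R\qquad\mbox{almost everywhere on } I .
$$
Moreover, $J+J^{-2}\ge1$ gives $R\ge t-1/\delta$ on $I$. For $1/\delta<t<T$, divide by $R^2$ and integrate over $I$:
$$
\frac{\gamma\ell}{6}\le\frac1{R(t,b)}+\frac1\delta\int_I\frac{|k|}{R}\,d\xi
\le\frac{1}{t-1/\delta}\Big(1+\frac1\delta\int_I|k|\,d\xi\Big).
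$$
This fails for large $t$, so $T<\infty$.
\end{proof}

\begin{remark}
Theorem \ref{thm-line} contains Theorem 5 of \cite{LPS}. For data in $H^2\cap\dot H^{-1}$, it also proves the breaking criterion of \cite{GHJ} without the additional hypotheses of \cite[Theorem 2]{GP}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{GHJ} R. Grimshaw, K. Helfrich, and E. R. Johnson, The reduced Ostrovsky equation: integrability and breaking, \emph{Stud. Appl. Math.} \textbf{129} (2012), 414--436.

\bibitem{GP} R. Grimshaw and D. Pelinovsky, Global existence of small-norm solutions in the reduced Ostrovsky equation, \emph{Discrete Contin. Dyn. Syst.} \textbf{34} (2014), 557--566; arXiv:1210.6526.

\bibitem{Hu} J. K. Hunter, Numerical solutions of some nonlinear dispersive wave equations, \emph{Lectures in Appl. Math.} \textbf{26} (1990), 301--316.

\bibitem{Ka} T. Kato, Quasi-linear equations of evolution, with applications to partial differential equations, \emph{Lecture Notes in Math.} \textbf{448}, Springer, 1975, 25--70.

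\bibitem{KP} T. Kato and G. Ponce, Commutator estimates and the Euler and Navier--Stokes equations, \emph{Comm. Pure Appl. Math.} \textbf{41} (1988), 891--907.

\bibitem{KLM} R. Kraenkel, H. Leblond, and M. A. Manna, An integrable evolution equation for surface waves in deep water, \emph{J. Phys. A} \textbf{47} (2014), 025208.

\bibitem{LPS} Y. Liu, D. Pelinovsky, and A. Sakovich, Wave breaking in the Ostrovsky--Hunter equation, \emph{SIAM J. Math. Anal.} \textbf{42} (2010), 1967--1985. Statement numbers refer to the preprint arXiv:0904.2547.

\bibitem{LYY} Z. Luo, W. Ye, and Z. Yin, A sharp criterion for finite-time blow-up and global existence in the Degasperis--Procesi equation, arXiv:2611.39877.

\bibitem{McK} H. P. McKean, Breakdown of a shallow water equation, \emph{Asian J. Math.} \textbf{2} (1998), 867--874.

\bibitem{Os} L. A. Ostrovsky, Nonlinear internal waves in a rotating ocean, \emph{Okeanologia} \textbf{18} (1978), 181--191.

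\bibitem{Pa} N. S. Payuchenko, Reduction of the Kolmogorov inequality for a non negative part of the second derivative on the real line to the inequality for convex functions on an interval, \emph{Sib. \`Elektron. Mat. Izv.} \textbf{18} (2021), 1625--1638.

\bibitem{SSK} A. Stefanov, Y. Shen, and P. G. Kevrekidis, Well-posedness and small data scattering for the generalized Ostrovsky equation, \emph{J. Differential Equations} \textbf{249} (2010), 2600--2617.

\end{thebibliography}

\end{document}
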